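# The curl–Yamabe problem in dimension three: a counterexample and a positive mass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang asked whether the curl–Yamabe constant of a closed manifold is strictly smaller than that of the round sphere, unless the manifold is conformally that sphere. We show that the answer is no. On certain products of a hyperbolic surface with a circle, the constant equals that of $S^3$ and is not attained. We also prove that the answer is yes, and that minimizers exist, for every conformal class on every closed oriented 3-manifold whose real triple cup product vanishes.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected, oriented Riemannian 3-manifold. The helicity of a 1-form and the curl–Yamabe constant are
$$H(\alpha)=\int_M\alpha\wedge d\alpha,\qquad Y(M,[g])=\inf_{H(\alpha)>0}\frac{\|d\alpha\|_{L^{3/2}}^2}{H(\alpha)} .$$
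The constant is a conformal invariant. After scaling and adding a closed form, a minimizer solves the curl–Yamabe equation $*d\alpha=|\alpha|\alpha$. There is an analogous problem in each dimension $n\equiv3\pmod 4$.

### Previous results

Jammes [J] studied the related conformal eigenvalue problem and proved a non-strict comparison with the sphere. Local minimality on $S^3$ was studied in [R, EGP, WZ3]. The best results known to me are due to Wang and Zhang.

* **(K1)** [WZ1, Theorem 1.1] $Y(S^3)=Y_*:=(16\pi^2)^{1/3}$. Modulo closed forms and orientation-preserving Möbius maps, the minimizers are the Hopf forms, that is, the nonzero solutions of $*d\sigma=2\sigma$.
* **(K2)** [WZ2, Theorems 1.1, 1.2] Always $0<Y(M,[g])\le Y_*$. If $Y(M,[g])<Y_*$, the infimum is attained.
* **(K3)** [WZ2, Theorem 1.3] The analogous strict inequality holds if $n>3$ and $M$ is not locally conformally flat.

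We use (K1) and (K2). Result (K3) covers neither dimension three nor locally conformally flat manifolds. The introduction of [WZ1] asks:

> Does the strict inequality hold for every manifold that is not conformally equivalent to the standard round sphere?

For the scalar Yamabe problem the answer is yes, by the work of Aubin and Schoen.

### New results

**Theorem 1.** For each $h_0>0$ there is $C_0>1$ with the following property. Let $\Sigma$ be a closed connected orientable hyperbolic surface of area $A$, with Cheeger constant at least $h_0$ and systole greater than $\log A$. Suppose
$$C_0A^{-2/3}\le\eta\le C_0^{-1}A^{-1/2}.$$
Then on the Riemannian product $\Sigma\times\mathbb R/(2\pi-\eta)\mathbb Z$, with either orientation,
$$Y_*H(\alpha)<\|d\alpha\|_{L^{3/2}}^2\qquad\text{whenever }0\ne d\alpha\in L^{3/2}.$$
Consequently its curl–Yamabe constant equals $Y_*$ and is not attained.

Such surfaces exist with fixed $h_0$ and arbitrarily large area. The congruence surfaces of Buser and Sarnak [BS] have systole at least $\frac43\log A-C$. They have first Laplace eigenvalue at least $3/16$, by Selberg's theorem and the Jacquet–Langlands correspondence. Buser's inequality [B] then bounds their Cheeger constants from below.

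The products in Theorem 1 are locally conformally flat. So the answer to the question is negative even for locally conformally flat 3-manifolds. The next theorem shows that a counterexample needs special topology.

**Theorem 2.** Suppose that $a\cup b\cup c=0$ for all $a,b,c\in H^1(M;\mathbb R)$. Then $Y(M,[g])<Y_*$ unless $(M,g)$ is conformally the round sphere. Hence every conformal class on $M$ has a minimizer, and the curl–Yamabe equation has a nontrivial solution.

This covers every metric on $S^3$, on manifolds with $b_1\le2$, and on connected sums of these. By Theorem 1, the hypothesis cannot be dropped.

Both theorems have a spectral meaning. The first positive curl eigenvalue is $\mu_1(\tilde g)=\inf_{H(\alpha)>0}\|d\alpha\|^2_{L^2(\tilde g)}/H(\alpha)$, and
$$Y(M,[g])=\inf_{\tilde g\in[g]}\mu_1(\tilde g)\operatorname{Vol}(\tilde g)^{1/3}.$$
One inequality is Hölder's. For the other, take $\tilde g=(|d\alpha|^2+\delta)^{1/2}g$ and let $\delta\to0$. Thus the conformal classes in Theorem 1 have the same optimal eigenvalue bound as the sphere, and contain no optimal metric.

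Theorem 1 concerns minimizers and does not exclude solutions of higher energy. I make no claim about locally conformally flat manifolds of dimension $n\ge7$.

### Method

Mederski and Szulkin [MS] handle the infinite-dimensional kernel of curl by minimizing a convex nonlinear energy over that kernel. The resulting nonlinear flux is divergence free. Frank and Loss [FL] use this gauge at the conformal exponent.

For Theorem 2, we apply this idea to three 1-forms at once, on the conformal blow-up of $M$ at a point. The three fluxes give test forms, and Hadamard's determinant inequality plays the role of the positive mass theorem in Schoen's argument [S]. The only term without a sign is a triple cup product.

Theorem 1 exploits that term. The space $\mathbb H^2\times S^1$ is conformally $S^3$ minus a circle. Shortening $S^1$ raises the energy of every extremal with small flux through $\mathbb H^2$. On $\Sigma\times S^1$, the closed form $d\theta$ forces the total flux to vanish, and this penalizes all the other extremals.

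## 2. Preliminaries

Write $\|\cdot\|$ for the $L^{3/2}$ norm and $\|\cdot\|_p$ for the $L^p$ norm. Put $E(\alpha)=\int|d\alpha|^{3/2}$, $\Lambda(M)=1/Y(M,[g])$ and $\Lambda_*=1/Y_*$.

We work with 1-forms satisfying $\alpha,d\alpha\in L^{3/2}$. The operator $K=d^*\Delta^{-1}$ maps $L^{3/2}$ boundedly to $W^{1,3/2}\subset L^3$. Hence $H(\alpha)=\int Kd\alpha\wedge d\alpha$ is defined and continuous on this class, and it depends only on $d\alpha$. By density of smooth forms,
$$H(\alpha)=H(a)+2\int a\wedge d(\alpha-a)+H(\alpha-a)\quad\text{if also }a\in L^3,\tag{1}$$
$$H(\alpha)=H(\chi_1\alpha)+H(\chi_2\alpha)\quad\text{for smooth }\chi_i\text{ with }\chi_1^2+\chi_2^2=1.\tag{2}$$
Set $F=\frac23E-\frac12H$ and $F_*=Y_*^3/6=8\pi^2/3$. If $H(\alpha)>0$, then
$$\sup_{c>0}F(c\alpha)=\tfrac16\big(\|d\alpha\|^2/H(\alpha)\big)^3.\tag{3}$$

For a 1-form $a$ and a 2-form $B$, define the deficit in Young's inequality,
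$$W(a,B)=\tfrac13|a|^3+\tfrac23|B|^{3/2}-\langle a,*B\rangle .$$
Its integral is conformally invariant. Write $B=B_a+h$ with $B_a=*|a|a$. Then $W$ is the first-order Taylor remainder of $\frac23|\cdot|^{3/2}$ at $B_a$, so
$$W\asymp |h|^2(|B_a|+|h|)^{-1/2}.\tag{4}$$
Separating the cases $|h|\le|a|^2$ and $|h|>|a|^2$ gives, for $u\ge0$ and $\delta>0$,
$$u|h|\le\delta W+C_\delta(|a|u^2+u^3).\tag{5}$$
By (4) and Hölder's inequality, on any measurable set $V$,
$$\|1_Vh\|^2\le C\big(\|1_VB_a\|+\|1_Vh\|\big)^{1/2}\int_VW.\tag{6}$$

## 3. Three lemmas on the sphere

On $S^3\subset\mathbb R^4$, write $[ij]=x_idx_j-x_jdx_i$ and
$$\sigma_1=[12]+[34],\qquad\sigma_2=[13]+[42],\qquad\sigma_3=[14]+[23].$$
These form an orthonormal coframe, and $*d\sigma_i=2\sigma_i$. The form $\alpha_*=2\sigma_1$ satisfies $*d\alpha_*=|\alpha_*|\alpha_*$ and $E(\alpha_*)=H(\alpha_*)=6F_*$.

Let $G$ be the orientation-preserving Möbius group, and let
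$$\mathcal Z=\operatorname{span}\{\sigma_1,\sigma_2,\sigma_3,x_1\sigma_1,\dots,x_4\sigma_1\}.$$
For a 2-form $h$, put $h^{(1)}=\langle *h,\sigma_1\rangle$.

The first lemma is Lions' concentration–compactness argument [L]; compare [MS, WZ2].

**Lemma 3.** If $E(\alpha_j)\to E(\alpha_*)$ and $H(\alpha_j)\to H(\alpha_*)$, then along a subsequence $\Psi_j^*d\alpha_j\to d\alpha_*$ in $L^{3/2}$ for some $\Psi_j\in G$.

*Proof.* By Hersch's centering lemma, we may assume that each measure $|d\alpha_j|^{3/2}dV$ has barycenter $0\in\mathbb R^4$. Replace $\alpha_j$ by $Kd\alpha_j$. Along a subsequence, $\alpha_j\rightharpoonup\alpha$ in $W^{1,3/2}$, and $\gamma_j=\alpha_j-\alpha\to0$ in $L^{3/2}$. Let $\mu,\mu',\tau$ be weak limits of $|d\alpha_j|^{3/2}dV$, $|d\gamma_j|^{3/2}dV$ and $\gamma_j\wedge d\gamma_j$.

Applying (K1) to $\chi\gamma_j$, for smooth $\chi$, gives $\int\chi^2d\tau\le\Lambda_*(\int|\chi|^{3/2}d\mu')^{4/3}$. Thus $\tau(V)\le\Lambda_*\mu'(V)^{4/3}$ for Borel sets $V$. Splitting the nonatomic part into sets of small measure gives $\tau(S^3)\le\Lambda_*\sum m_i^{4/3}$, where the $m_i$ are the masses of the atoms of $\mu'$.

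The measure $\mu$ has the same atoms, so $\mu(S^3)\ge E(\alpha)+\sum m_i$. Since $H(\alpha_j)\to H(\alpha)+\tau(S^3)$, we also have
$$\mu(S^3)^{4/3}\le E(\alpha)^{4/3}+\sum m_i^{4/3}.$$
Hence a single term carries all the mass. The centering excludes an atom. So $d\alpha_j\to d\alpha$ strongly, and (K1) identifies the limit. ∎

**Lemma 4.** Let $B_j\to d\alpha_*$ in $L^{3/2}$, with $B_j$ not necessarily closed. For large $j$ there are $c_j\to1$ and $\Psi_j\to\mathrm{id}$ in $G$ such that $\int(c_j\Psi_j^*B_j-d\alpha_*)\wedge Z=0$ for all $Z\in\mathcal Z$.

*Proof.* The expression $c\int B\wedge(\Psi^{-1})^*Z$ is smooth in $(c,\Psi,B)$. Differentiate in $(c,\Psi)$ at $(1,\mathrm{id},d\alpha_*)$.

Scalings and rotations produce the variations $d\sigma_i$. These pair nondegenerately with the $\sigma_i$ and trivially with the $x_m\sigma_1$. The flow of $\nabla x_m$ produces a variation $h$ with $h^{(1)}=-8x_m$, as one sees by differentiating $|\Psi^*d\alpha_*|^{3/2}=8\operatorname{Jac}\Psi$. The derivative is therefore onto $\mathcal Z^*$, and the implicit function theorem applies. ∎

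The next lemma treats the remainder $W$ in the spirit of Figalli and Zhang [FZ]. For the second variation at a Hopf form, compare [R, EGP, WZ3].

**Lemma 5.** There is $c_0\in(0,1)$ with the following property. Suppose $0<t_j\to0$ and
$$\int W(\alpha_*,d\alpha_*+h_j)\le t_j^2,\qquad\|d\gamma_j-h_j\|=o(t_j),\qquad\int h_j\wedge Z=o(t_j)\quad(Z\in\mathcal Z).$$
Then $\frac12H(\gamma_j)\le(1-c_0+o(1))t_j^2$.

*Proof.* The quadratic part of $W(\alpha_*,d\alpha_*+h)$ is $q(h)=\frac14\big(|h|^2-\frac12(h^{(1)})^2\big)$. We first show that every exact $h\in L^2$ annihilating $\mathcal Z$ satisfies
$$\tfrac12\int Kh\wedge h\le(1-c_0)\int q(h).\tag{7}$$

The eigenvalues of $*d$ on coexact 1-forms are $\pm2,\pm3,\dots$. If $*dv=\lambda v$, the Weitzenböck formula and $\nabla\sigma_1=\frac12d\sigma_1$ show that $\langle v,\sigma_1\rangle$ is a Laplace eigenfunction with eigenvalue $\lambda(\lambda-2)$.

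Both sides of (7) therefore split into blocks indexed by $k\ge0$. In block $k$ we have $*h=v_++v_-$, where $v_+$ has eigenvalue $k+2$ and $v_-$ has eigenvalue $-k$. Here $v_-=0$ for $k<2$, and $h^{(1)}$ is a spherical harmonic of degree $k$. On this block,
$$4\int q(h)-2\int Kh\wedge h\ \ge\ \frac{k}{k+2}\|v_+\|_2^2+\|v_-\|_2^2-\frac12\|h^{(1)}\|_2^2 .$$

* The block $k=0$ vanishes by orthogonality.
* For $k=1$, orthogonality gives $h^{(1)}=0$, so the right side is $\frac13\|h\|_2^2$.
* For $k=2$ the right side is nonnegative. It vanishes only if $v_-=0$ and $v_+=f\sigma_1$. Then $4f=\langle *d(f\sigma_1),\sigma_1\rangle=2f$, so $f=0$. Thus it is positive definite on this finite-dimensional block.
* For $k\ge3$ the right side is at least $\frac1{10}\|h\|_2^2$.

This proves (7).

Now let $h_j'=h_j1_{\{|h_j|\le t_j^{1/2}\}}$. By (4), $\|h_j-h_j'\|\le Ct_j^{7/6}$. By Taylor's formula, $\int q(h_j'/t_j)\le1+o(1)$. Every subsequence thus has a further subsequence along which $h_j'/t_j\rightharpoonup h$ in $L^2$. The limit is exact, annihilates $\mathcal Z$, and satisfies $\int q(h)\le1$. Since $K$ is compact on $L^2$ and bounded from $L^{3/2}$ to $L^3$, we get $H(\gamma_j)/t_j^2\to\int Kh\wedge h$. Apply (7). ∎

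## 4. Proof of Theorem 1

In this section $S^1=\mathbb R/2\pi\mathbb Z$ has coordinate $\theta$, and $M=\Sigma\times S^1$ has the product metric. The surface $\Sigma$ is as in Theorem 1, with $A$ large. Constants may depend on $h_0$, but not on $\Sigma$.

### 4.1. Uniform estimates

**Lemma 6.** (a) For $1<p<\infty$, every exact 2-form $B\in L^p(M)$ has a primitive $\alpha$ with $\|\alpha\|_p\le C_p\|B\|_p$.

(b) We have
$$|H(\alpha)|\le C\,E(\alpha)\sup_{x\in M}\Big(\int_{B(x,1)}|d\alpha|^{3/2}\Big)^{1/3}.$$
In particular, $\Lambda(M)\le C$.

*Proof.* (a) The Cheeger bound gives the Poincaré inequality $\|f-\bar f\|_p\le C_p\|df\|_p$ on $\Sigma$, for every $p\in(1,\infty)$.

Let $\tau_u$ be rotation of $S^1$ by $u$, and let $\bar B$ be the average of $\tau_u^*B$. Averaging the identity
$$\tau_u^*B-B=d\int_0^u\tau_v^*(\iota_{\partial_\theta}B)\,dv$$
gives a primitive of $B-\bar B$ of norm at most $2\pi\|B\|_p$.

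Next, $\bar B=b+df\wedge d\theta$, where $f$ is a function on $\Sigma$ and $b$ is a 2-form on $\Sigma$ with integral zero. The second term has the primitive $(f-\bar f)d\theta$. For the first, $|\int_\Sigma vb|\le C\|b\|_p\|dv\|_{p'}$ for all functions $v$. The Hahn–Banach theorem gives a primitive of norm at most $C\|b\|_p$.

(b) Cover $M$ by unit balls $D_k$ with bounded overlap. Take a subordinate partition of unity $\chi_k$ with bounded gradients. Put $e_k=\int_{D_k}|d\alpha|^{3/2}$ and $m_k=e_k+\int_{D_k}|\alpha|^{3/2}$.

For smooth $\alpha$, the Sobolev–Poincaré inequalities for forms on a ball [IL] give $\alpha=\alpha_k+df_k$ on $D_k$, with $\|\alpha_k\|_3\le Ce_k^{2/3}$ and $\|f_k\|_3\le Cm_k^{2/3}$. Hence
$$|H(\alpha)|=\Big|\sum_k\int(\chi_k\alpha_k-f_k\,d\chi_k)\wedge d\alpha\Big|\le C\sum_km_k^{2/3}e_k^{2/3}\le C\max_ke_k^{1/3}\sum_km_k .$$
This bound extends to all $\alpha$ by density. Now choose the primitive from (a). ∎

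### 4.2. The extremals on $\mathbb H^2\times S^1$

Let $X=\mathbb H^2\times S^1$, with polar coordinates $(r,\varphi)$ on $\mathbb H^2$. For $s\ge0$ put $w=\cosh s\cosh r-\sinh s\cos\theta$ and
$$P_s=w^{-1}\big(\sinh r\cos\varphi,\ \sinh r\sin\varphi,\ \cosh s\cos\theta-\sinh s\cosh r,\ \sin\theta\big).$$
The map $P_s$ is a conformal diffeomorphism from $X$ onto $S^3$ minus a circle, and $P_s^*g_{S^3}=w^{-2}g_X$. We orient $X$ and regard it as a subset of $S^3$ by means of $P_0$.

A *bubble* is a form $\beta=(\Psi^{-1})^*\alpha_*$ with $\Psi\in G$. It satisfies $*d\beta=|\beta|\beta$ on $X$.

The subgroup $SO_0(2,1)\times SO(2)$ of $G=SO_0(4,1)$ acts on $X$ by isometries. It moves any point of $\mathbb H^4=G/SO(4)$ to a point $(\cosh s,0,0,\sinh s,0)$. So each bubble has a *center* in $X$ such that, after moving the center to $r=0$, $\theta=0$,
$$\beta=2P_s^*(n_1\sigma_1+n_2\sigma_2+n_3\sigma_3),\qquad|n|=1 .$$
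Its *scale* is $\varepsilon=1/\cosh s\in(0,1]$.

For a 2-form $B$, put $B_\theta=(*B)(\partial_\theta)$ and
$$S(B)=|B|^{-1/2}\big(B_\theta^2-\tfrac13|B|^2\big),\qquad S(0)=0 .$$

**Lemma 7.** In these centered coordinates:

(a) $|\beta|\le4\varepsilon/(\cosh r-\cos\theta)$. Hence $\|\beta\|_{L^{4/3}(X)}\le C\varepsilon$.

(b) For every $\theta$, the flux $\Phi=\int_{\mathbb H^2\times\{\theta\}}d\beta$ equals $4\pi n_1\varepsilon^2$.

(c) For every $\theta$, $\int_{\mathbb H^2\times\{\theta\}}S(d\beta)=k(s)\,(n_1^2-\frac13)\,\varepsilon^3$, where $\frac\pi2\le k(s)\le8\pi$.

*Proof.* (a) We have $|\beta|=2/w$ and $w\ge\frac12\cosh s\,(\cosh r-\cos\theta)$. The function $(\cosh r-\cos\theta)^{-4/3}$ is integrable on $X$.

(b) As $r\to\infty$, the images of the $\varphi$-circles converge in $C^1$ to $(\varepsilon\cos\varphi,\varepsilon\sin\varphi,-\tanh s,0)$. The integrals of $\sigma_1,\sigma_2,\sigma_3$ over this curve are $2\pi\varepsilon^2,0,0$. Apply Stokes' theorem.

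(c) The equation for $\beta$ gives $\operatorname{div}(|\beta|\beta)=0$ and $\nabla_\beta\beta=\frac12\nabla|\beta|^2$. Hence the tensor $\mathcal T=|\beta|\,\beta\otimes\beta-\frac13|\beta|^3g_X$ is divergence free. Moreover $S(d\beta)=\mathcal T(\partial_\theta,\partial_\theta)$, the field $\partial_\theta$ is parallel, and $\mathcal T=O(e^{-3r})$. So the integral is independent of $\theta$.

At $\theta=\pi$, with $x=P_s(r,\varphi,\pi)$,
$$\beta(\partial_\theta)/|\beta|=-n_1x_3+n_2x_2-n_3x_1 .$$
The $\varphi$-average of its square, minus $\frac13$, is $(n_1^2-\frac13)(1-\frac32w^{-2}\sinh^2r)$. Substitute $u=\cosh r$, so that $w=u\cosh s+\sinh s$. Integration by parts gives
$$k(s)\varepsilon^3=16\pi\int_1^\infty\Big(\frac1{w^3}-\frac{3(u^2-1)}{2w^5}\Big)du=16\pi\,\varepsilon e^{-2s}\Big(\frac12-\frac{\varepsilon e^{-s}}4-\frac{\varepsilon^2}8\Big).$$
The last bracket lies in $[\frac18,\frac12]$, and $\varepsilon/2\le e^{-s}\le\varepsilon$. ∎

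### 4.3. The contradiction argument

Suppose the strict inequality in Theorem 1 fails for arbitrarily large $C_0$. We obtain a sequence of products $M'=\Sigma\times\mathbb R/(2\pi-\eta)\mathbb Z$ with
$$A\to\infty,\qquad\eta A^{2/3}\to\infty,\qquad\eta A^{1/2}\to0,\tag{8}$$
each carrying a nonclosed form with $H(\alpha)\ge\Lambda_*\|d\alpha\|^2$. We suppress the index and pass to subsequences freely.

Each $M'$ has a minimizer $\alpha$. If $\Lambda(M')=\Lambda_*$, the given form is one. Otherwise (K2) provides one.

**Step 0: coordinates.** Push the normalized measure $|d\alpha|^{3/2}dV$ forward to the circle, rescaled to length $2\pi$. We may assume that these measures converge weakly. If the limit is a Dirac mass, rotate so that it lies at $0$.

Fix a smooth $\psi\ge0$ supported in $(\pi/2,3\pi/2)$, with $\int\psi\,d\theta=1$. The map $\theta\mapsto\int_0^\theta(1-\eta\psi)$ identifies $M'$ with
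$$\big(\Sigma\times S^1,\ g_\Sigma+(1-\eta\psi(\theta))^2d\theta^2\big).$$
It differs from the linear identification by $O(\eta)$, so it does not change the limit measure.

Let $F'$ be the functional $F$ for this metric. All other quantities refer to the product metric on $M=\Sigma\times S^1$. By (3),
$$F'(c\alpha)\le F_*\qquad\text{for all }c>0.\tag{9}$$

**Step 1: $\alpha$ is close to one bubble.** Normalize $E(\alpha)=E(\alpha_*)$, and use Lemma 6(a) to arrange $\|\alpha\|\le C$. The two metrics differ by a factor $1+o(1)$. So we may assume that $\Lambda(M)$ and $H(\alpha)/\|d\alpha\|^2$ have the same finite limit $\Lambda_\infty\ge\Lambda_*$.

By Lemma 6(b), there is $o\in\Sigma$ such that, with $r=\operatorname{dist}_\Sigma(o,\cdot)$,
$$\int_{r\le1}|d\alpha|^{3/2}\ge c>0.\tag{10}$$
Put $R=\frac12\log A$ and $U=\{r<R\}$. By the systole bound, we can identify $U$ with $\{r<R\}\subset X$, isometrically and preserving orientation and $\theta$.

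Choose an interval $[L,L+\sqrt R]\subset[2,R-1]$ such that the corresponding region carries energy $O(R^{-1/2})$. Choose radial $\chi_1,\chi_2$ as in (2), with $\chi_1=1$ for $r\le L$, $\chi_1=0$ for $r\ge L+\sqrt R$, and $|d\chi_i|\le CR^{-1/2}$. Let $m>0$ be the limiting fraction of the energy in $\{r\le L\}$. Since $\chi_1\alpha$ is a form on $S^3$, (2) gives
$$\Lambda_\infty\le\Lambda_*m^{4/3}+\Lambda_\infty(1-m)^{4/3}.$$
Hence $m=1$ and $\Lambda_\infty=\Lambda_*$.

Apply Lemma 3 to $\chi_1\alpha$, and then Lemma 4 to the resulting pullbacks of $1_Ud\alpha$. After multiplying $\alpha$ by $1+o(1)$, we obtain bubbles $\beta=(\Psi^{-1})^*\alpha_*$ with
$$\|1_Ud\alpha-d\beta\|_{L^{3/2}(X)}\to0,\qquad\int_{S^3}\Psi^*(1_Ud\alpha-d\beta)\wedge Z=0\quad(Z\in\mathcal Z).\tag{11}$$
Let $\varepsilon,n_1,\Phi,k$ be the quantities attached to $\beta$ in §4.2. The scale $\varepsilon$ may tend to zero at any rate, and all estimates below are uniform in it.

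By (10), (11) and Lemma 7(a), the center of $\beta$ stays at bounded distance from $\{r=0\}$. So for a fixed $r_0\ge1$,
$$|\beta|\le C\varepsilon e^{-r},\qquad|d\beta|\le C\varepsilon^2e^{-2r}\qquad(r\ge r_0).\tag{12}$$
We also have
$$\int_X\psi\,|d\beta|^{3/2}\le C\varepsilon^3.\tag{13}$$
This is trivial if $\varepsilon$ is bounded below. If $\varepsilon\to0$, the energy concentrates at the center of $\beta$. By Step 0, the $\theta$-coordinate of the center then tends to $0$, and (13) follows from Lemma 7(a).

On $M$, define
$$\tilde\beta=1_U\beta,\qquad\tilde B=1_Ud\beta,\qquad h=d\alpha-\tilde B,\qquad T=\int_MW(\tilde\beta,d\alpha).$$
Then $\tilde B=*|\tilde\beta|\tilde\beta$, $\|h\|\to0$ and $T\to0$. Lemma 7(a) and Hölder's inequality give
$$\|\tilde\beta\|_1\le C\varepsilon A^{1/4}.\tag{14}$$

**Step 2: transplanting the bubble.** We construct a 1-form $a$ on $M$ such that $u=a-\tilde\beta$ and $e=da-\tilde B$ satisfy
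$$\|u\|_8\le C\varepsilon A^{-7/16},\qquad\|e\|\le C\varepsilon^2A^{-1/3},\tag{15}$$
$$\Big|\int a\wedge e\Big|\le C\varepsilon^3A^{-3/4},\qquad H(a)=6F_*+O(\varepsilon^3/A).\tag{16}$$

On $\{r\ge r_0\}\subset X$, let $\tau_v$ be the flow of $\partial_r$. It expands lengths and areas by at most $Ce^v$. By (12), the form
$$\rho=-\int_0^\infty\tau_v^*(\iota_{\partial_r}d\beta)\,dv$$
satisfies $d\rho=d\beta$ and $|\rho|\le C\varepsilon^2e^{-2r}$.

The form $\kappa=\beta-\rho$ is closed. Letting $r\to\infty$ shows that its period is $0$ on the $\theta$-circles and $\Phi$ on the $\varphi$-circles. Therefore
$$\kappa=\tfrac{\Phi}{2\pi}d\varphi+df,\qquad|\kappa|+|df|\le C\varepsilon e^{-r},\qquad|f|\le C\varepsilon .$$

Let $\chi(r)$ be a cutoff with bounded derivative, equal to $1$ for $r\le R-1$ and supported in $U$. Let $\omega$ be the area form of $\Sigma$, oriented by $dr\wedge d\varphi$. The 2-form $\frac1{2\pi}d\chi\wedge d\varphi+\omega/A$ has integral zero on $\Sigma$. So it equals $d\xi$ for a 1-form $\xi$ on $\Sigma$. Consequently
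$$d\chi\wedge\kappa+\Phi\omega/A=d(\Phi\xi-f\,d\chi)$$
is exact on $M$.

The shell $\{R-1\le r\le R\}$ has volume $O(A^{1/2})$. So the last 2-form has $L^8$ norm $O(\varepsilon A^{-7/16})$. By Lemma 6(a), it has a primitive $\zeta$ with $\|\zeta\|_8\le C\varepsilon A^{-7/16}$. Subtracting a multiple of $d\theta$, we may also assume $\int\zeta\wedge\omega=0$.

Set $a=\chi\beta-\zeta$. Then
$$da=\chi\,d\beta+d\chi\wedge\rho-\Phi\omega/A .$$
Thus $e=e_0-\Phi\omega/A$, where $e_0$ is supported in the shell and $|e_0|\le C\varepsilon^2/A$. This gives (15). Next,
$$\int a\wedge e=\int a\wedge e_0-\frac\Phi A\int\chi\beta\wedge\omega .$$
The first term is $O(\varepsilon^3/A)$, because $a$ has $L^8$ norm $O(\varepsilon A^{-7/16})$ on the shell. The second is $O(\varepsilon^3A^{-3/4})$ by (14).

To compute $H(a)$, let $\beta'=\beta-d(\chi_0f)$, where the cutoff $\chi_0(r)$ vanishes for $r\le r_0$ and equals $1$ for $r\ge r_0+1$. For $r\ge r_0+1$ we have $\beta'=\rho+\frac\Phi{2\pi}d\varphi$. Hence $da=d(\chi\beta'-\Phi\xi)$. Since $\xi\wedge d\xi=0$,
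$$H(a)=\int\chi^2\beta'\wedge d\beta-2\Phi\int\chi\beta'\wedge d\xi .$$
Stokes' theorem, (12) and the bound on $f$ give $\int_X\beta'\wedge d\beta=\int_X\beta\wedge d\beta=6F_*$. So the first term is $6F_*+O(\varepsilon^4/A)$.

Only the component $\beta'(\partial_\theta)$ contributes to the last integral. This component has $L^1(X)$ norm $O(\varepsilon)$, and it is $O(\varepsilon^2/A)$ on the shell. So that integral is $O(\varepsilon/A)$. This proves (16).

**Step 3: a lower bound for $F(\alpha)$.** By the definition of $W$,
$$\tfrac23E(\alpha)=T+\int\tilde\beta\wedge h+\tfrac23\int|\tilde\beta|^3,$$
and $\int|\tilde\beta|^3=6F_*+O(\varepsilon^3/A)$. Also $d(\alpha-a)=h-e$. So (1) and (16) give
$$F(\alpha)=F_*+T-\tfrac12H(\alpha-a)-\int u\wedge h+O(\varepsilon^3A^{-3/4}).\tag{17}$$
By (5), Hölder's inequality, Lemma 7(a) and (15),
$$\int|u||h|\le\tfrac{c_0}4T+C\big(\|\tilde\beta\|_{4/3}\|u\|_8^2+A^{5/8}\|u\|_8^3\big)\le\tfrac{c_0}4T+C\varepsilon^3A^{-11/16}.\tag{18}$$
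Since $11/16>2/3$, the error terms in (17) and (18) are $o(\eta\varepsilon^3)$.

Put $\eta'=(\eta A^{-2/3})^{1/2}$, so that $A^{-2/3}=o(\eta')$ and $\eta'=o(\eta)$. Put $t^2=T+\eta'\varepsilon^3$. Then $t\to0$. By (15) and (6),
$$\|e\|=o(t),\qquad\|h\|\le Ct,\qquad\|1_{\{r\ge R/4\}}h\|=o(t).$$
Lemma 6(a) gives $\gamma$ with $d\gamma=h-e$ and $\|\gamma\|\le Ct$. Take new cutoffs as in (2), with $\chi_1=1$ for $r\le R/4$, $\chi_1=0$ for $r\ge R/2$, and $|d\chi_i|\le C/R$. Then
$$\|d(\chi_2\gamma)\|=o(t),\qquad\|d(\chi_1\gamma)-1_Uh\|=o(t).$$
By Lemma 6(b), $H(\chi_2\gamma)=o(t^2)$.

Now apply Lemma 5 to $\Psi^*(\chi_1\gamma)$ and $\Psi^*(1_Uh)$. Its first hypothesis holds because $\int_UW(\beta,d\alpha)\le t^2$, and its second was just checked. The third follows from (11) and $\|1_{X\setminus U}d\beta\|\le C\varepsilon^2A^{-2/3}=o(t)$. We conclude that
$$\tfrac12H(\alpha-a)=\tfrac12H(\gamma)\le(1-c_0+o(1))t^2 .$$
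Together with (17) and (18), this gives
$$F(\alpha)\ge F_*+\tfrac{c_0}2T-o(\eta\varepsilon^3).\tag{19}$$

**Step 4: the cost of flux.** Since $d\theta$ is closed, $\int_Md\theta\wedge d\alpha=0$. Lemma 7(b) and (12) therefore give
$$\int_M|h|\ge\Big|\int_Ud\theta\wedge d\beta\Big|\ge\big(8\pi^2|n_1|-o(1)\big)\varepsilon^2 .$$
Fix any $N>0$. Apply (5) with $\delta=1$ and the constant $N\eta\varepsilon$ in place of $u$. Using (14),
$$N\eta\varepsilon\int_M|h|\le T+C\big(N^2\eta^2A^{1/4}+N^3\eta^3A\big)\varepsilon^3 .$$
By (8), the last term is $o(\eta\varepsilon^3)$. Hence, for every fixed $N$,
$$T\ge\big(N|n_1|-o(1)\big)\eta\varepsilon^3.\tag{20}$$

**Step 5: shortening the circle.** For the metric $g_\Sigma+\ell^2d\theta^2$, the density of $\frac23|B|^{3/2}dV$ relative to the product volume is
$$\tfrac23\,\ell\,\big(B_\theta^2+\ell^{-2}(|B|^2-B_\theta^2)\big)^{3/4}.$$
Its derivative at $\ell=1$ is $S(B)$, and its second derivative is $O(|B|^{3/2})$ for $\ell$ near $1$. So
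$$F'(\alpha)=F(\alpha)-\eta\int\psi\,S(d\alpha)+O\Big(\eta^2\int\psi\,|d\alpha|^{3/2}\Big).$$
By (4), with $W=W(\tilde\beta,d\alpha)$ and any $\delta>0$,
$$|d\alpha|^{3/2}\le C(|\tilde B|^{3/2}+W),\qquad|S(d\alpha)-S(\tilde B)|\le\delta|\tilde B|^{3/2}+C_\delta W .$$
Let $\delta\to0$ so slowly that $\eta C_\delta\to0$. Then (12), (13) and Lemma 7(c) give
$$F'(\alpha)\ge F(\alpha)+k\big(\tfrac13-n_1^2\big)\eta\varepsilon^3-o(T)-o(\eta\varepsilon^3).$$
Combine this with (19) and (20), taking $N=32\pi/c_0$. Since $\frac\pi2\le k\le8\pi$,
$$F'(\alpha)-F_*\ge\Big(8\pi|n_1|-kn_1^2+\frac k3-o(1)\Big)\eta\varepsilon^3\ge\Big(\frac\pi6-o(1)\Big)\eta\varepsilon^3>0$$
far enough along the sequence. This contradicts (9) and proves the strict inequality.

By (K2), the curl–Yamabe constant is at most $Y_*$. It therefore equals $Y_*$ and is not attained. ∎

## 5. Proof of Theorem 2

Let $(M,g)$ have vanishing triple cup product, and suppose it is not conformally the round sphere. The notation of this section is independent of §4.

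### 5.1. The blow-up

Fix $p\in M$ and change $g$ conformally so that $\operatorname{Ric}(p)=0$. In dimension three the whole curvature tensor then vanishes at $p$. So $g_{ij}=\delta_{ij}+O(|x|^3)$ in oriented normal coordinates.

On $N=M\setminus\{p\}$, use a conformal metric $\hat g$ equal to $|x|^{-4}g$ near $p$. In the oriented coordinates $y=-x/|x|^2$,
$$\hat g_{ij}=\delta_{ij}+O(|y|^{-3}).$$
Let $N_L$ be the complement of $\{|y|>L\}$ in $N$.

We use the following cancellation on the end. Let $v_1,v_2,v_3$ be 1-forms that are orthogonal and of equal length for the Euclidean metric. Let $B_1,B_2,B_3$ be 2-forms with the same property. Then
$$\begin{aligned}\sum|v_i|_{\hat g}^3\,dV_{\hat g}&=\big(1+O(|y|^{-6})\big)\sum|v_i|_{\rm eucl}^3\,dy,\\ \sum|B_i|_{\hat g}^{3/2}dV_{\hat g}&=\big(1+O(|y|^{-6})\big)\sum|B_i|_{\rm eucl}^{3/2}dy.\end{aligned}\tag{21}$$
Indeed, write $\hat g=\delta+h$ in a basis adapted to the triple. The first-order relative changes of the $i$-th terms are $\frac12\operatorname{tr}h-\frac32h_{ii}$ and $\frac34h_{ii}-\frac14\operatorname{tr}h$. Both sum to zero.

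Extend $y$ to a smooth map $u:N\to\mathbb R^3$. Put
$$v_i=du_i,\qquad\omega_1=v_2\wedge v_3\ \text{ (and cyclically)},\qquad\nu=v_1\wedge v_2\wedge v_3 .$$
By Stokes' theorem, $\int_{N_L}\nu=\frac43\pi L^3$ for large $L$.

For triples of 1-forms $\zeta_i\in L^2\cap L^3$ and triples of 2-forms $b_i\in L^2+L^{3/2}$, define the renormalized energies
$$J(\zeta)=\int_N\sum_i\Big(\tfrac13|v_i+\zeta_i|^3dV-\tfrac13\nu-\zeta_i\wedge\omega_i\Big),$$
$$I(b)=\int_N\sum_i\Big(\tfrac23|\omega_i+b_i|^{3/2}dV-\tfrac23\nu-v_i\wedge b_i\Big).$$

Expand both integrands at zero. The constant terms are integrable by (21). The linear terms have coefficients $O(|y|^{-3})$, which lie in $L^2\cap L^3$. The remainder in $J$ is comparable to $\sum(|v_i||\zeta_i|^2+|\zeta_i|^3)$. The remainder in $I$ is nonnegative and at most $C\sum|b_i|^{3/2}$; on the end it is at most $C\sum\min(|b_i|^2,|b_i|^{3/2})$. Hence $I$ and $J$ are finite, convex and continuous, and $J$ is coercive.

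### 5.2. The positive mass theorem

**Proposition 8.** If $\zeta_1,\zeta_2,\zeta_3\in L^2\cap L^3$ are closed, then $J(\zeta)>0$.

*Proof.* Put $a_i=v_i+\zeta_i$. Expanding $a_1\wedge a_2\wedge a_3$ gives
$$J(\zeta)=\int_N\Big(\tfrac13\sum|a_i|^3dV-a_1\wedge a_2\wedge a_3\Big)+\int_N\Big(\sum_{\rm cyclic}\zeta_1\wedge\zeta_2\wedge v_3+\zeta_1\wedge\zeta_2\wedge\zeta_3\Big).\tag{22}$$

We claim that the second integral vanishes. It is continuous on $(L^2\cap L^3)^3$, and compactly supported closed forms are dense among the closed forms in $L^2\cap L^3$. To see the density, write $\zeta_i=df$ on the simply connected end. For $|y|>L$, replace it by $d(\chi(y/L)(f-f_L))$. Here $\chi$ equals $1$ on the unit ball and vanishes outside the ball of radius $2$, and $f_L$ is the mean of $f$ over $L<|y|<2L$. The Poincaré inequality on this annulus gives convergence in both norms as $L\to\infty$.

So suppose the $\zeta_i$ have compact support. Then $\int\zeta_1\wedge\zeta_2\wedge du_3=0$ by Stokes' theorem, and likewise for the cyclic permutations. The $\zeta_i$ extend by zero to closed $L^3$ forms on $M$. The integral $\int\zeta_1\wedge\zeta_2\wedge\zeta_3$ is the cup product of their classes, which is zero by hypothesis. This proves the claim.

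The first integrand in (22) is nonnegative, because
$$a_1\wedge a_2\wedge a_3\le|a_1||a_2||a_3|\,dV\le\tfrac13\sum|a_i|^3dV .$$

Suppose that $J(\zeta)=0$. Then almost everywhere $(a_1,a_2,a_3)$ is a nonnegative multiple of an oriented orthonormal coframe. Its local primitives $f=(f_1,f_2,f_3)\in W^{1,3}_{\rm loc}$ are therefore 1-quasiregular maps.

A nonconstant 1-quasiregular map between smooth Riemannian manifolds of dimension at least three is a smooth conformal local diffeomorphism [LS, Theorem 4.4]. The $a_i$ are not identically zero, since $v_i\notin L^2$. As $N$ is connected, they form a smooth conformal coframe everywhere.

Thus $g$ is locally conformally flat on $N$. By continuity of the Cotton tensor, it is locally conformally flat on $M$. In a punctured conformally flat ball about $p$, Liouville's theorem shows that the primitive $f$ is a Möbius map. The conformally invariant integral $\int|a_i|^3$ diverges on the end, so $f(p)=\infty$.

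It follows that $\sum a_i\otimes a_i$ is a complete flat metric on $N$ with a parallel coframe and cubic volume growth. So $N$ is a quotient of $\mathbb R^3$ by a group of translations, and the volume growth forces this group to be trivial. The resulting conformal map $N\to\mathbb R^3$ extends over $p$ to a conformal diffeomorphism $M\to S^3$. This contradicts our assumption. ∎

### 5.3. The nonlinear gauge

**Proposition 9.** There are smooth compactly supported 1-forms $\gamma_i$ on $N$ with $I(d\gamma)<0$.

*Proof.* Following [MS], minimize over the kernel of $d$. By convexity and coercivity, $J$ has a minimizer $\zeta$ among closed triples in $L^2\cap L^3$. Put
$$a_i=v_i+\zeta_i,\qquad b_i=*|a_i|a_i-\omega_i .$$
Then $b_i\in L^2+L^{3/2}$, since $|b_i|\le C(|y|^{-3}+|\zeta_i|+|\zeta_i|^2)$ on the end. The Euler–Lagrange equation is
$$\int_N\zeta'\wedge b_i=0\qquad\text{for every closed }\zeta'\in L^2\cap L^3.\tag{23}$$
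The dual of $L^2+L^{3/2}$ is $L^2\cap L^3$. So (23) and the Hahn–Banach theorem show that $b_i$ lies in the closure of $\{d\gamma:\gamma\in C_c^\infty\}$.

Equality holds in Young's inequality:
$$\tfrac13|a_i|^3dV+\tfrac23|\omega_i+b_i|^{3/2}dV=(v_i+\zeta_i)\wedge(\omega_i+b_i).$$
Since $v_i\wedge\omega_i=\nu$, this gives $I(b)+J(\zeta)=\sum\int\zeta_i\wedge b_i$, which is zero by (23). Proposition 8 now gives $I(b)<0$. Continuity of $I$ completes the proof. ∎

### 5.4. Test forms

Let $z$ be oriented stereographic coordinates on $S^3$. Put $\lambda_1=\frac12(z_2dz_3-z_3dz_2)$, and define $\lambda_2,\lambda_3$ cyclically.

Scaling and rotating the Hopf coframe gives three minimizers $\tau_i$ with $d\tau_i(0)=d\lambda_i$. They have a common energy $E_0$ and a common helicity $H_0$, with $E_0^{4/3}/H_0=Y_*$. At every point the $d\tau_i$ are orthogonal and of equal length, and they are bounded in the Euclidean norm. After adding exact forms, we may write
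$$\tau_i=\lambda_i+\rho_i,\qquad\rho_i=O(|z|^2),\qquad d\rho_i=O(|z|)\quad\text{near }0 .$$

Take $\gamma_i$ from Proposition 9, and take $L$ so large that $N_L$ contains their supports. Let $\chi$ be a cutoff equal to $1$ on $N_L$ and supported in $N_{2L}$. For small $\delta>0$, set
$$\alpha_i=\delta^2(u^*\lambda_i+\gamma_i)+(1-\chi)\,(\delta u)^*\rho_i .$$
Outside $N_{2L}$, this is the pullback of $\tau_i$ under $z=\delta y$. It extends smoothly over $p$, because $-z/|z|^2=x/\delta$.

On $N_{2L}$ we have $\alpha_i=O_L(\delta^2)$ and $d\alpha_i=\delta^2(\omega_i+d\gamma_i)+O_L(\delta^3)$. Also $\tau_i=O(|z|)$ near $0$. Hence
$$H(\alpha_i)=H_0+O_L(\delta^4).$$
Applying (21) outside $N_{2L}$, we get
$$\sum_iE(\alpha_i)=3E_0+\delta^3\Big[\int_{N_{2L}}\Big(\sum_i|\omega_i+d\gamma_i|^{3/2}dV-3\nu\Big)+O(L^{-3})\Big]+O_L(\delta^4),$$
where the term $O(L^{-3})$ is uniform in $\delta$.

Since $\int v_i\wedge d\gamma_i=0$, the integral in the bracket tends to $\frac32I(d\gamma)<0$ as $L\to\infty$. Fix $L$ large. Then there is $c>0$ such that, for each small $\delta$, some $i$ satisfies $E(\alpha_i)\le E_0-c\delta^3$. For this $i$ and small $\delta$,
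$$Y(M,[g])\le\frac{(E_0-c\delta^3)^{4/3}}{H_0+O(\delta^4)}<Y_* .$$
A minimizer exists by (K2). On the round sphere, one exists by (K1). This proves Theorem 2. ∎
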